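\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{THM}{THEOREM}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CLAIM}[THM]{Claim}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\QED}{$\bullet$\medskip}

\title{Spanning Closed Trails of Digraphs\\ with Small Stability Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bang-Jensen and Thomass\'e conjectured that a digraph has a spanning closed trail whenever its edge-connectivity $\lambda$ is at least its stability number $\alpha$. We prove this up to a constant factor: $\lambda\geq(9\alpha-5)/2$ suffices. More generally, $\lambda\geq 21t^2\alpha$ implies that there is a $t$-edge-connected spanning Eulerian subgraph, and this bound is optimal apart from the constant. We also show that $\lambda\geq 250000\,\alpha^3$ implies that there are two edge-disjoint spanning closed trails.
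\end{abstract}

\section{Introduction}

By a theorem of Camion \cite{Camion}, a strongly connected tournament has a Hamiltonian di-circuit. Gallai conjectured, and Bessy and Thomass\'e \cite{BT} proved, that the nodes of any strongly connected digraph can be covered by $\alpha$ di-circuits, where $\alpha$ is the stability number. In their paper on sink-stable sets, Erd\H os, Frank and Kun \cite{EFK} showed that this theorem splits into two simple steps. One first chooses a suitable transversal of the di-circuits, and then solves a circulation problem.

Two features of Camion's theorem are lost in this extension: the covering di-circuits may share edges, and their union may be disconnected. Requiring both edge-disjointness and connectivity amounts to asking for a spanning closed trail. Digraphs having one are called {\bf supereulerian}. Strong connectivity is no longer enough here. In 2011, Bang-Jensen and Thomass\'e (see \cite{BM}) proposed the following analogue of the Chv\'atal--Erd\H os theorem \cite{CE}, where $\lambda$ denotes the edge-connectivity.

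\medskip
\noindent{\bf Conjecture.} {\em Every digraph with $\lambda\geq\alpha$ has a spanning closed trail.}
\medskip

Bang-Jensen and Maddaloni \cite{BM} used circulations to show that $\lambda\geq\alpha$ yields a cover by edge-disjoint di-circuits, so the difficulty lies in making the cover connected. They also verified the conjecture for semicomplete multipartite and for quasi-transitive digraphs. Other results replace $\alpha$ by a different parameter. Algefari and Lai \cite{AL} used the matching number, while Liu and Zhou \cite{LZ} and their predecessors treated small values of the size of a largest set inducing no two-element di-circuit. There are also conditions of Chv\'atal--Erd\H os type for Hamiltonian di-circuits, due to Jackson \cite{Jackson} and recently improved by Ai and Shi \cite{AS} and by Li and Ning \cite{LN}. These need high node-connectivity, which high edge-connectivity does not provide. We know of no earlier result showing that {\em any} bound on $\lambda$ in terms of $\alpha$ alone is sufficient, even for $\alpha=2$.

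Our main result, Theorem \ref{trail}, is that $\lambda\geq(9\alpha-5)/2$ is sufficient. This establishes the linear dependence predicted by the conjecture. We do not obtain the conjectured factor 1, and the exact statement remains open.

The argument gives more than connectivity. Theorem \ref{tconn} shows that the edge-connectivity needed to force a $t$-edge-connected spanning Eulerian subgraph lies between $t(t+1)\alpha/2$ and $21t^2\alpha$.

Finally, we use such a highly connected subgraph to find two edge-disjoint spanning closed trails. Bang-Jensen and Yeo \cite{BY} conjectured that a large enough constant edge-connectivity forces two edge-disjoint strongly connected spanning subgraphs. This would imply a conjecture of Thomassen \cite{Thomassen} on edge-disjoint in- and out-arborescences, which was proved for $\alpha\leq 2$ in \cite{BBHY}. Theorem \ref{two} gives a strong form of both statements for digraphs of bounded stability number. For recent related work on edge-disjoint strong spanning subgraphs, see \cite{dense}.

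The proof follows the two-step plan of \cite{EFK}. The transversal is now one of minimum cardinality, namely the set of backward edges of a median order. Such orders were used for tournaments by Havet and Thomass\'e \cite{HT}. Completing a spanning tree to an Eulerian graph by a circulation is familiar from the asymmetric travelling salesman problem \cite{AGMOS}. The point here is that the tree is not chosen in advance. With the help of the ordering, connectivity is enforced by a separate matroid constraint at each node, and constraints of this kind fit into a single submodular flow problem.

\medskip
We close the introduction with notation. Throughout, $D=(V,A)$ is a loopless digraph on $n\geq2$ nodes. Parallel and opposite edges are allowed. For $Y\subseteq V$, the numbers of edges entering, leaving, and induced by $Y$ are $\varrho(Y)$, $\delta(Y)$, and $i(Y)$. For a function $x$ on the edges, $\varrho_x(Y)$ and $\delta_x(Y)$ are the sums of $x$ over the entering and the leaving edges. The {\bf edge-connectivity} $\lambda=\lambda(D)$ is the minimum of $\delta(Y)$ over $\emptyset\subset Y\subset V$. The {\bf stability number} $\alpha=\alpha(D)$ is the largest size of a set inducing no edge. We write $z^+:=\max\{z,0\}$.

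A set $B\subseteq A$ is {\bf Eulerian} if, in $(V,B)$, the in-degree of each node equals its out-degree. A {\bf spanning closed trail} is a closed one-way walk that visits every node and repeats no edge. Its edge-set is the same thing as an Eulerian set $B$ for which $(V,B)$ is connected. Connectedness, trees and forests are meant in the undirected sense.

\section{Optimal orderings}

Given an ordering of $V$, an edge is {\bf forward} if its tail precedes its head, and {\bf backward} otherwise. The ordering is {\bf optimal} if the number of forward edges is maximum. For $v\in Y\subseteq V$, let $\varphi_Y(v)$ be the number of forward edges that enter $v$ and have their tail in $Y$. For an integer $k\geq1$, the {\bf $k$-deficiency} of $Y$ is
\[
\Delta_k(Y):=\sum_{v\in Y}\bigl(k-\varphi_Y(v)\bigr)^+ .
\]
Thus $\Delta_1(Y)$ counts the source nodes of the acyclic digraph formed by the forward edges inside $Y$. The aim of this section is to show that a set of large deficiency is left by many edges. We need a standard form of Tur\'an's theorem.

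\begin{LEMMA}\label{turan}
For every $S\subseteq V$ and integer $j\geq1$,
\[
i(S)\geq j|S|-\frac{j(j+1)}2\,\alpha .
\]
\end{LEMMA}

\Proof Consider the simple undirected graph underlying the subgraph induced by $S$. Repeatedly select a node of minimum degree in the current graph, and delete it together with its neighbours. The selected nodes form a stable set, so there are at most $\alpha$ steps. A step in which the minimum degree is $d$ deletes $d+1$ nodes and at least $d(d+1)/2$ edges. Since $(d-j)(d-j+1)\geq0$, we have
\[
\frac{d(d+1)}2\geq j(d+1)-\frac{j(j+1)}2 .
\]
Summing over the steps proves the lemma. \QED

\begin{LEMMA}\label{order}
An optimal ordering has the following properties for every $Y\subseteq V$.

\smallskip
{\em (A)} At least $\delta(Y)$ forward edges have exactly one end in $Y$.

\smallskip
{\em (B)} $\displaystyle\delta(Y)\geq i(S)-2\sum_{v\in S}\varphi_Y(v)$ for every $S\subseteq Y$.
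\end{LEMMA}

\Proof (A) Move $Y$ in front of $V-Y$, keeping the order within both sets. Edges inside the two sets are not affected, and exactly $\delta(Y)$ of the edges between them are now forward. By optimality, at least as many were forward before.

(B) Let $h:=\sum_{v\in S}\varphi_Y(v)$. Form a new ordering by listing first $V-Y$ in its old order, then $S$ in the reverse of its old order, and finally $Y-S$ in its old order. A forward edge can become backward only if it leaves $Y$, or if its tail is in $Y$ and its head is in $S$. Hence at most $\delta(Y)+h$ forward edges are lost. Every backward edge induced by $S$ becomes forward, and there are at least $i(S)-h$ of these. Optimality gives $i(S)-h\leq\delta(Y)+h$. \QED

\begin{COR}\label{defic}
For an optimal ordering, an integer $k\geq1$, and $Y\subseteq V$,
\begin{equation}\label{defY}
\Delta_k(Y)\leq\frac{\delta(Y)}3+\frac{k(3k+1)}2\,\alpha
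\end{equation}
and
\begin{equation}\label{defV}
\Delta_k(V)\leq k(2k-1)\,\alpha .
\end{equation}
Moreover, at most $9\alpha$ nodes $v$ have $\varphi_V(v)\leq2$.
\end{COR}

\Proof Let $S:=\{v\in Y:\varphi_Y(v)<k\}$ and $\Delta:=\Delta_k(Y)$. Then $|S|\leq\Delta\leq k|S|$ and $\sum_{v\in S}\varphi_Y(v)=k|S|-\Delta$. Lemmas \ref{turan} and \ref{order}(B) give, for every integer $j\geq 1$,
\[
\delta(Y)\geq(j-2k)|S|+2\Delta-\frac{j(j+1)}2\,\alpha .
\]
Taking $j=3k$ and using $k|S|\geq\Delta$, we obtain (\ref{defY}). Taking $Y=V$ and $j=2k-1$, and using $|S|\leq\Delta$, we obtain (\ref{defV}).

For the last statement, let $S:=\{v:\varphi_V(v)\leq2\}$. Lemma \ref{order}(B) with $Y=V$ gives $i(S)\leq4|S|$, and Lemma \ref{turan} with $j=9$ gives $i(S)\geq9|S|-45\alpha$. Hence $|S|\leq9\alpha$. \QED

\section{Eulerian sets with matroid constraints}

A set-function $p$ with values in ${\bf Z}\cup\{-\infty\}$ is {\bf supermodular} if $p(X)+p(Z)\leq p(X\cap Z)+p(X\cup Z)$ for all sets $X,Z$. We use the feasibility theorem for submodular flows in the following form (see also \cite[Chapter 16]{FrankBook}).

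\begin{THM}[Frank \cite{Frank84}]\label{frank}
Let $D'=(V',A')$ be a digraph, let $f\leq g$ be integer-valued functions on $A'$, and let $p$ be a supermodular function on the subsets of $V'$ with $p(\emptyset)=p(V')=0$. There is an integer-valued $x$ with $f\leq x\leq g$ and
\[
\varrho_x(Z)-\delta_x(Z)\geq p(Z)\quad\mbox{for every }Z\subseteq V'
\]
if and only if $\varrho_g(Z)-\delta_f(Z)\geq p(Z)$ for every $Z\subseteq V'$. $\bullet$
\end{THM}

Suppose that for each node $v$ of $D$ we are given a set $H_v$ of edges entering $v$, and a matroid on $H_v$ with rank function $r_v$. For $Y\subseteq V$, let $H_v(Y)$ consist of the edges in $H_v$ whose tail is in $Y$. The {\bf demand} of $Y$ is
\[
m(Y):=\sum_{v\in Y}\bigl[r_v(H_v)-r_v(H_v(Y))\bigr].
\]
The next lemma is a covering version of the polymatroidal flows of Lawler and Martel \cite{LM}. We include its derivation.

\begin{LEMMA}\label{flow}
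Let $F\subseteq A$, and suppose that
\begin{equation}\label{cond}
m(Y)+|F|\leq\delta(Y)\quad\mbox{whenever }\emptyset\subset Y\subset V.
\end{equation}
Then there is an Eulerian set $B\supseteq F$ with $r_v(B\cap H_v)=r_v(H_v)$ for every node $v$.
\end{LEMMA}

\Proof Construct $D'=(V',A')$ from $D$ by giving each edge $e$ of each $H_v$ a new head of its own. We identify this new node with $e$, and we identify $A'$ with $A$. The sets $W_v:=\{v\}\cup H_v$ partition $V'$, and no edge leaves a new node. Let $g\equiv1$, and let $f$ be the indicator function of $F$. For $Z\subseteq W_v$, put
\[
p_v(Z):=\begin{cases}
r_v(H_v)-r_v(H_v-Z)&\mbox{if }Z\subseteq H_v,\\
0&\mbox{if }Z=W_v,\\
-\infty&\mbox{otherwise.}
\end{cases}
\]
This function is supermodular, because $r_v$ is submodular and $W_v$ includes every other set considered. Hence $p(Z):=\sum_v p_v(Z\cap W_v)$ is supermodular on $V'$, and $p(\emptyset)=p(V')=0$.

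We check the condition of Theorem \ref{frank}. Let $Z\subseteq V'$ have $p(Z)>-\infty$, and put $Y:=V-Z$. Then $W_v\subseteq Z$ for $v\in V-Y$. With $Z_v:=Z\cap H_v$ for $v\in Y$, we have
\[
\varrho_g(Z)=\delta(Y)+\sum_{v\in Y}|Z_v\cap H_v(Y)|.
\]
Since $r_v(H_v-Z_v)\geq r_v(H_v(Y))-|Z_v\cap H_v(Y)|$, we also have
\[
p(Z)\leq m(Y)+\sum_{v\in Y}|Z_v\cap H_v(Y)|.
\]
It is therefore enough that $m(Y)+\delta_f(Z)\leq\delta(Y)$. If $Y=\emptyset$ or $Y=V$, all three terms are zero. Otherwise this follows from (\ref{cond}), as $\delta_f(Z)\leq|F|$.

Let $x$ be given by Theorem \ref{frank}, and let $B:=\{e:x(e)=1\}$. Clearly $F\subseteq B$. The numbers $\varrho_x(W_v)-\delta_x(W_v)$ are non-negative and sum to zero, so all of them are zero. This means that $B$ is Eulerian in $D$. Finally, the set of new nodes $Z:=H_v-B$ has $\varrho_x(Z)=\delta_x(Z)=0$. Hence $0\geq p(Z)=r_v(H_v)-r_v(B\cap H_v)$. \QED

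\section{Connected Eulerian subgraphs}

The results on a single Eulerian subgraph will all be special cases of the following one.

\begin{THM}\label{main}
Let $k\geq1$ be an integer and let $F\subseteq A$. Suppose that
\begin{equation}\label{hyp}
\lambda>\frac34(7k^2-k)\,\alpha+\frac32\bigl(|F|-k-1\bigr),
\end{equation}
and fix an optimal ordering. Then there is an Eulerian set $B\supseteq F$ with the following properties.

\smallskip
{\em (A)} The forward edges in $B$ include $k$ edge-disjoint spanning trees.

\smallskip
{\em (B)} Each node $v$ is entered by at least $\min\{k,\varphi_V(v)\}$ forward edges in $B$.
\end{THM}

\Proof Let $H$ be the set of forward edges. The right-hand side of (\ref{hyp}) is at least $(21k^2-9k-6)/4>2k-1$, so $\lambda\geq2k$. By Lemma \ref{order}(A), the undirected graph $(V,H)$ is $2k$-edge-connected. By the theorem of Nash-Williams \cite{NW} and Tutte \cite{Tutte}, it includes $k$ edge-disjoint spanning trees.

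The subsets of $H$ that are unions of $k$ forests are the independent sets of a matroid $M$, by the matroid union theorem. Let $r$ be its rank function. Then $r(H)=k(n-1)$, and a subset of $H$ spans $M$ exactly if it includes $k$ edge-disjoint spanning trees.

For a node $v$, let $H_v$ be the set of forward edges entering $v$, and let $H_{<v}$ be the set of forward edges whose head precedes $v$. Define a matroid on $H_v$ by contracting $H_{<v}$, that is,
\[
r_v(Z):=r(H_{<v}\cup Z)-r(H_{<v})\qquad(Z\subseteq H_v).
\]
The ranks telescope:
\begin{equation}\label{tele}
\sum_{v\in V}r_v(H_v)=k(n-1).
\end{equation}
No edge of $H_{<v}$ is incident to $v$. Given $k$ forests in $H_{<v}$, we may therefore add an arbitrary edge of $H_v$ to each of them, and they remain forests. Consequently
\begin{equation}\label{rank}
r_v(Z)\geq\min\{k,|Z|\}\qquad(Z\subseteq H_v).
\end{equation}

\begin{CLAIM}\label{demand}
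For these matroids, $m(Y)\leq\Delta_k(Y)+\Delta_k(V)-k$ for every $Y\subseteq V$.
\end{CLAIM}

\Proof We have $|H_v|=\varphi_V(v)$, and $|H_v(Y)|=\varphi_Y(v)$ for $v\in Y$. By (\ref{tele}) and (\ref{rank}),
\begin{align*}
m(Y)&=k(n-1)-\sum_{v\in V-Y}r_v(H_v)-\sum_{v\in Y}r_v(H_v(Y))\\
&\leq-k+\sum_{v\in V-Y}\bigl(k-\varphi_V(v)\bigr)^+ +\sum_{v\in Y}\bigl(k-\varphi_Y(v)\bigr)^+ .
\end{align*}
The first sum is at most $\Delta_k(V)$, and the second is $\Delta_k(Y)$. \QED

Let $\emptyset\subset Y\subset V$. By Claim \ref{demand} and Corollary \ref{defic},
\[
m(Y)+|F|\leq\frac{\delta(Y)}3+\frac{7k^2-k}2\,\alpha+|F|-k .
\]
Inequality (\ref{hyp}) is equivalent to
\[
\frac{7k^2-k}2\,\alpha+|F|-k<\frac{2\lambda}3+1 .
\]
As $\lambda\leq\delta(Y)$, we get $m(Y)+|F|<\delta(Y)+1$. Both sides are integers, so (\ref{cond}) holds. Let $B$ be the Eulerian set provided by Lemma \ref{flow}.

The equality $r_v(B\cap H_v)=r_v(H_v)$ says that $H_{<v}\cup(B\cap H_v)$ spans $H_v$ in $M$. By induction along the ordering, $B\cap(H_{<v}\cup H_v)$ spans $H_{<v}\cup H_v$ for every $v$. At the last node this gives (A). Property (B) follows from $|B\cap H_v|\geq r_v(H_v)$ and (\ref{rank}). $\bullet$ \QED

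\noindent{\bf On the conjecture of Bang-Jensen and Thomass\'e}

\begin{THM}\label{trail}
Every digraph with $\lambda\geq(9\alpha-5)/2$ has a spanning closed trail. More generally, if $F\subseteq A$ and $\lambda\geq(9\alpha+3|F|-5)/2$, then there is a spanning closed trail using every edge of $F$.
\end{THM}

\Proof For $k=1$, condition (\ref{hyp}) reads $\lambda>(9\alpha+3|F|-6)/2$. Theorem \ref{main} gives an Eulerian set that includes $F$ and a spanning tree. \QED

For example, every $7$-edge-connected digraph without three pairwise non-adjacent nodes is supereulerian.

\begin{COR}
If $\lambda\geq(9\alpha-2)/2$, then for any two distinct nodes $s$ and $t$ there is a one-way trail from $s$ to $t$ that visits every node.
\end{COR}

\Proof Add a new edge $ts$. This neither decreases $\lambda$ nor increases $\alpha$. Apply Theorem \ref{trail} with $F$ consisting of the new edge, and delete this edge from the closed trail. \QED

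\noindent{\bf Remark.} Computing $\alpha$ and finding an optimal ordering are both {\bf NP}-hard, but neither is needed. Given $D$ with $\lambda\geq2$, put $a:=\lfloor(2\lambda+5)/9\rfloor$. Start from any ordering, and follow the proof of Theorem \ref{main} for $k=1$ with $a$ in place of $\alpha$. If the forward edges do not connect $V$, the proof of Lemma \ref{order}(A) gives an ordering with more forward edges. Otherwise a submodular flow algorithm returns either a spanning closed trail or a set $Y$ violating (\ref{cond}). In the latter case (\ref{defY}) or (\ref{defV}) fails. The proofs of Lemmas \ref{turan} and \ref{order} then give a stable set of more than $a$ nodes, or an ordering with more forward edges. The ordering can improve at most $|A|$ times. So in polynomial time we find a spanning closed trail or a stable set of more than $(2\lambda+5)/9$ nodes.

\medskip
\noindent{\bf Higher edge-connectivity}

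\begin{THM}\label{tconn}
Let $t\geq1$ be an integer. Every digraph with $\lambda\geq21t^2\alpha$ has an Eulerian set $B$ for which $(V,B)$ is $t$-edge-connected. On the other hand, for all positive integers $a$ and $\ell<t(t+1)a/2$, there is a digraph without parallel edges, with $\alpha=a$ and $\lambda\geq\ell$, that has no such set.
\end{THM}

\Proof Apply Theorem \ref{main} with $k=2t$ and $F=\emptyset$. Every cut contains at least $2t$ edges of $B$. Since $B$ is Eulerian, half of the edges of $B$ in a cut go in each direction. This proves the first part.

For the second part, take two complete digraphs on disjoint sets $P$ and $Q$ of $\ell+1$ nodes each. Take also $a$ disjoint acyclic tournaments of $t$ nodes each, and let $I$ be the union of their node-sets. Add all edges from $P$ to $I$, from $I$ to $Q$, and from $P$ to $Q$. Finally, add a matching of $\ell$ edges from $Q$ to $P$.

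Each node of $P\cup Q$ is adjacent to all other nodes, so $\alpha=a$. To see that $\lambda\geq\ell$, let $\emptyset\subset Y\subset V$. If $Y$ splits $P$ or $Q$, or separates $P$ from $Q$, then clearly $\delta(Y)\geq\ell$. Otherwise $Y$ separates some node of $I$ from $P\cup Q$, and that node has $\ell+1$ edges from $P$ and $\ell+1$ edges to $Q$.

Suppose that $B$ is Eulerian and $(V,B)$ is $t$-edge-connected. The in-degrees in $B$ of the nodes of $I$ sum to at least $at^2$, while $I$ induces only $at(t-1)/2$ edges. Hence at least $at(t+1)/2$ edges of $B$ enter $I$, and all of them leave $P$. But only $\ell$ edges enter $P$, a contradiction. \QED

For $t=1$, this construction gives the known fact that the bound in the conjecture cannot be lowered.

\section{Two edge-disjoint closed trails}

Theorem \ref{trail} cannot simply be applied twice, since deleting the first trail may destroy strong connectivity. Instead, we take one highly connected Eulerian set and split it. The tool is Hoffman's theorem \cite{Hoffman}: for bounds $f\leq g$ on the edges, there is a circulation $x$ with $f\leq x\leq g$ if and only if $\varrho_f(Y)\leq\delta_g(Y)$ for every node-set $Y$. If the bounds are integral, then $x$ can be chosen integral.

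\begin{THM}\label{two}
Every digraph with $\lambda\geq250000\,\alpha^3$ has two edge-disjoint spanning closed trails.
\end{THM}

\Proof Fix an optimal ordering, and let $k:=216\alpha$. Since $21\cdot216^2/4<250000$, Theorem \ref{main} applies with $F=\emptyset$. Let $B$ be the resulting Eulerian set, and let $B_v$ be the set of forward edges of $B$ entering $v$. Call $v$ {\bf low} if $|B_v|\leq2$. By Theorem \ref{main}(B), a low node has $\varphi_V(v)\leq2$. By Corollary \ref{defic}, the number $L$ of low nodes is at most $9\alpha$.

We scan the nodes in their order. During the scan we maintain two partitions ${\cal P}_1,{\cal P}_2$ of the scanned nodes and two disjoint sets $F_1,F_2\subseteq B$. All four are initially empty. Let $v$ be the next node.

\medskip
\noindent{\bf Case 1.} The node $v$ is not low, and for both $j=1,2$ the tails of the edges in $B_v$ lie in a single class of ${\cal P}_j$. We call $v$ {\bf free}, and add it to that class in both partitions.

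\medskip
\noindent{\bf Case 2.} Otherwise, we first add $\{v\}$ as a new class to both partitions. As long as possible, we choose an edge $e\in B_v-(F_1\cup F_2)$ and an index $j$ such that the ends of $e$ lie in different classes of ${\cal P}_j$. We put $e$ into $F_j$ and merge these two classes of ${\cal P}_j$.

If $v$ is not low, we make the first three choices as follows. For some $j$, two edges of $B_v$ have their tails in different classes of ${\cal P}_j$. We put these two edges into $F_j$, and a third edge of $B_v$ into $F_{3-j}$.

\begin{CLAIM}\label{few}
At the end of the scan, $|F_1|+|F_2|\leq54\alpha$ and ${\cal P}_1={\cal P}_2=\{V\}$.
\end{CLAIM}

\Proof Let $q:=|F_1|+|F_2|$, and let $s$ be the number of nodes that are neither low nor free. Each of the $L+s$ nodes treated in Case 2 creates two classes, and each chosen edge removes one. Hence $q\leq2(L+s)$. By the rule for the first three choices, $q\geq3s$. Therefore $s\leq2L$ and $q\leq6L\leq54\alpha$.

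Suppose that ${\cal P}_j$ has a class $Y\neq V$. Once its head has been scanned, a forward edge of $B$ has both ends in one class of ${\cal P}_j$, unless it belongs to $F_{3-j}$. Hence at most $54\alpha<k$ forward edges of $B$ join $Y$ and $V-Y$. This contradicts Theorem \ref{main}(A). \QED

\begin{CLAIM}\label{split}
There is an Eulerian set $C_1$ with $F_1\subseteq C_1\subseteq B-F_2$ such that $1\leq|C_1\cap B_v|\leq|B_v|-1$ for every free node $v$.
\end{CLAIM}

\Proof We work in the digraph $(V,B)$. Put $f=g=1$ on $F_1$ and $f=g=0$ on $F_2$. On all other edges put $f=1/3$ and $g=2/3$. Let $\emptyset\subset Y\subset V$. The same number $N$ of edges of $B$ enter and leave $Y$. By Theorem \ref{main}(A), $N\geq k/2=108\alpha$. Consequently
\[
\delta_g(Y)-\varrho_f(Y)\geq\frac{2N}3-\frac N3-\frac23\bigl(|F_1|+|F_2|\bigr)\geq36\alpha-36\alpha=0 .
\]
By Hoffman's theorem, there is a circulation $x$ with $f\leq x\leq g$.

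For a free node $v$, the set $B_v$ has at least three edges and is disjoint from $F_1\cup F_2$. So the sum of $x$ over $B_v$ lies between $1$ and $|B_v|-1$. For each free $v$, redirect the edges of $B_v$ to a new node $v'$, and add an edge $v'v$ with bounds $1$ and $|B_v|-1$. Keep the bounds on $F_1\cup F_2$, and give all other edges of $B$ the bounds $0$ and $1$. These bounds are integral, and $x$ extends to a circulation that obeys them. Hence an integral circulation obeys them as well. Let $C_1$ consist of the edges of $B$ on which it takes the value 1. \QED

The set $C_2:=B-C_1$ is also Eulerian. For $j=1,2$, the set $C_j$ includes $F_j$ and meets $B_v$ for every free node $v$. By induction along the scan, each class of ${\cal P}_j$ lies in a single component of $(V,C_j)$. By Claim \ref{few}, both $(V,C_1)$ and $(V,C_2)$ are connected. $\bullet$ \QED

A spanning closed trail is strongly connected, so it includes a spanning out-arborescence and a spanning in-arborescence with any prescribed roots. This gives the statements mentioned in the introduction.

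\begin{COR}
If $\lambda\geq250000\,\alpha^3$, then $A$ can be partitioned into two strongly connected spanning subgraphs. In particular, for any nodes $s$ and $t$ there are a spanning out-arborescence rooted at $s$ and a spanning in-arborescence rooted at $t$ that have no edge in common. $\bullet$
\end{COR}

\begin{thebibliography}{99}

\bibitem{AS} J. Ai and Y. Shi, A quadratic refinement of Jackson's Chv\'atal--Erd\H os condition for Hamilton cycles in digraphs, arXiv:2606.08401, 2026.

\bibitem{AL} M. J. Algefari and H.-J. Lai, Supereulerian digraphs with large arc-strong connectivity, J. Graph Theory 81 (2016), 393--402.

\bibitem{AGMOS} A. Asadpour, M. X. Goemans, A. M\k{a}dry, S. Oveis Gharan and A. Saberi, An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem, Oper. Res. 65 (2017), 1043--1061.

\bibitem{BBHY} J. Bang-Jensen, S. Bessy, F. Havet and A. Yeo, Arc-disjoint in- and out-branchings in digraphs of independence number at most 2, J. Graph Theory 100 (2022), 294--314.

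\bibitem{BM} J. Bang-Jensen and A. Maddaloni, Sufficient conditions for a digraph to be supereulerian, J. Graph Theory 79 (2015), 8--20.

\bibitem{BY} J. Bang-Jensen and A. Yeo, Decomposing $k$-arc-strong tournaments into strong spanning subdigraphs, Combinatorica 24 (2004), 331--349.

\bibitem{BT} S. Bessy and S. Thomass\'e, Spanning a strong digraph by $\alpha$ circuits: a proof of Gallai's conjecture, Combinatorica 27 (2007), 659--667.

\bibitem{Camion} P. Camion, Chemins et circuits hamiltoniens des graphes complets, C. R. Acad. Sci. Paris 249 (1959), 2151--2152.

\bibitem{CE} V. Chv\'atal and P. Erd\H os, A note on Hamiltonian circuits, Discrete Math. 2 (1972), 111--113.

\bibitem{EFK} D. Erd\H os, A. Frank and K. Kun, Sink-stable sets of digraphs, arXiv:1205.6071, 2012.

\bibitem{Frank84} A. Frank, Finding feasible vectors of Edmonds--Giles polyhedra, J. Combin. Theory Ser. B 36 (1984), 221--239.

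\bibitem{FrankBook} A. Frank, Connections in Combinatorial Optimization, Oxford University Press, 2011.

\bibitem{HT} F. Havet and S. Thomass\'e, Median orders of tournaments: a tool for the second neighborhood problem and Sumner's conjecture, J. Graph Theory 35 (2000), 244--256.

\bibitem{Hoffman} A. J. Hoffman, Some recent applications of the theory of linear inequalities to extremal combinatorial analysis, Proc. Sympos. Appl. Math. 10 (1960), 113--127.

\bibitem{Jackson} B. Jackson, A Chv\'atal--Erd\H os condition for Hamilton cycles in digraphs, J. Combin. Theory Ser. B 43 (1987), 245--252.

\bibitem{LM} E. L. Lawler and C. U. Martel, Computing maximal ``polymatroidal'' network flows, Math. Oper. Res. 7 (1982), 334--347.

\bibitem{LN} C. Li and B. Ning, A near-linear Chv\'atal--Erd\H os condition for Hamilton cycles in digraphs, arXiv:2610.10292, 2026.

\bibitem{LZ} Z. Liu and J. Zhou, A Chv\'atal--Erd\H os type condition for supereulerian digraphs with $\alpha_2=4$, arXiv:2608.29101, 2026.

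\bibitem{NW} C. St. J. A. Nash-Williams, Edge-disjoint spanning trees of finite graphs, J. London Math. Soc. 36 (1961), 445--450.

\bibitem{dense} Spanning arc-disjoint strong subdigraphs in dense digraphs, preprint, arXiv:2612.07611, 2026.

\bibitem{Thomassen} C. Thomassen, Configurations in graphs of large minimum degree, connectivity, or chromatic number, Ann. New York Acad. Sci. 555 (1989), 402--412.

\bibitem{Tutte} W. T. Tutte, On the problem of decomposing a graph into $n$ connected factors, J. London Math. Soc. 36 (1961), 221--230.

\end{thebibliography}
\end{document}
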